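\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\R}{\bb R}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[The law of the Burgers shock]{The law of the Burgers shock in the
weakly asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Burgers equation, Exclusion process, Quasi-potential, Shock fluctuations}
\subjclass[2020]{Primary 60K35, 60F10; Secondary 49J45, 82B24}

\begin{abstract}
We study the invariant measure of the boundary driven weakly asymmetric
exclusion process, with lattice spacing $1/N$, on the interval
$(-\ell,\ell)$. The reservoir densities approach the asymptotic values
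$(1\pm\alpha)/2$ of a standing wave of the Burgers equation. Bertini and
Ponsiglione computed the cost of shifting the wave when first
$N\to\infty$ and then $\ell\to\infty$. We solve the joint limit, with no
relation between $N$ and $\ell$. The position of the wave is distributed,
up to a factor $1+o(1)$, according to the Boltzmann weight of the
constrained quasi-potential. For the standing wave data we deduce that it
is asymptotically Gaussian if $Ne^{-\alpha\ell}\to\infty$, has density
proportional to $\exp\{-\frac{8\alpha c}{1-\alpha^2}\cosh(\alpha z)\}$ if
$Ne^{-\alpha\ell}\to c\in(0,\infty)$, and is uniform on
$|z|<\ell-\alpha^{-1}\log N$ if $Ne^{-\alpha\ell}\to0$. In the whole first
regime, the development by $\Gamma$-convergence gives the large deviations
rate function.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<u_-<u_+<1$ and consider the Dirichlet problem
\begin{equation}\label{burgers}
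u_t+[u(1-u)]_x=u_{xx},\qquad u(t,\pm\ell)=u_\pm .
\end{equation}
If $u_\pm=(1\pm\alpha)/2$, the same equation on the line is solved by the
standing wave
\[
\bar u(x)=\tfrac12+\tfrac\alpha2\tanh\big(\tfrac{\alpha x}2\big)
\]
and by its translates $\tau_z\bar u=\bar u(\cdot-z)$. On a long interval
the endpoints hold the wave at the origin, but with an exponentially weak
force. We ask where the wave lies when \eqref{burgers} is replaced by the
particle system of which it is the hydrodynamic limit, the weakly
asymmetric exclusion process with lattice spacing $1/N$.

For fixed $\ell$, the large deviations of the invariant measure $\mu_N$
are governed by the quasi-potential. By \cite{bd} this equals, up to a
constant, $\mc F_\ell(u)=\inf_\phi\mc G_\ell(u,\phi)$, with $\mc G_\ell$ as
in \eqref{G} below. The main theorem of Bertini and Ponsiglione \cite{BP}
states that $e^{\alpha\ell}\mc F_\ell$, suitably centered,
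$\Gamma$-converges as $\ell\to\infty$ to the functional
\begin{equation}\label{hatF}
\widehat{\mc F}(\tau_z\bar u)=\beta\cosh(\alpha z),\qquad
\beta:=\frac{8\alpha}{1-\alpha^2},
\end{equation}
which is infinite off the translates of $\bar u$. This describes $\mu_N$
when first $N\to\infty$ and then $\ell\to\infty$. The question of the
joint limit is raised in the introduction of \cite{BP}.

The opposite order of limits has been understood more recently. It
corresponds to the asymmetric exclusion process on its coexistence line.
There the shock is uniformly distributed on the macroscopic scale
\cite{WWY}. In the totally asymmetric case it is located by the minimum of
the height function \cite{BNW}. Schmid and Yang \cite{SY2} have proved, for
any fixed asymmetry, that this minimum is uniform in total variation, with
the optimal rate; their constants depend on the asymmetry. The wave is thus
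pinned at the origin in one iterated limit and completely delocalized in
the other.

We treat here all the joint limits. Let $N\to\infty$, $\ell\to\infty$ and
$u_\pm\to(1\pm\alpha)/2$ at arbitrary relative speeds, and let $\mc V(z)$
be the minimum of $\mc G_\ell$ when the wave is constrained to be centered
at $z$. Theorem~\ref{t:main} states that a configuration sampled from
$\mu_N$ is close to a wave centered at a random lattice point $Z$, and that
\begin{equation}\label{boltz}
\bb P(Z=z)=(1+o(1))\,\frac{e^{-N\mc V(z)}}{\sum_{z'}e^{-N\mc V(z')}}
\end{equation}
uniformly in $z$ far from the endpoints. Large deviations theory
identifies only the exponent, up to $o(N)$ and for fixed $\ell$. Formula
\eqref{boltz} holds also in the tails, and says that there is no prefactor.

For $u_\pm=(1\pm\alpha)/2$ the relevant parameter is $Ne^{-\alpha\ell}$,
and Theorem~\ref{t:wave} describes the three possible regimes. If it
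diverges, however slowly, the empirical density satisfies a large
deviations principle with speed $Ne^{-\alpha\ell}$ and rate function
$\widehat{\mc F}-\beta$, and the center has Gaussian fluctuations. If it
converges to $c\in(0,\infty)$, the center has limiting density
proportional to $e^{-\beta c\cosh(\alpha z)}$. If it vanishes, the center
is uniform on the interval deprived of two layers of width
$\alpha^{-1}\log N$. A statement of the second kind was proved by Bertini,
Brassesco and Butt\`a \cite{bbb} for the $\phi^4_1$ measure. That is a
Gibbs measure for the free energy under study, whereas $\mu_N$ is a
nonequilibrium state with a nonlocal quasi-potential.

Our starting point is the two-layer representation of Bryc \cite{Bryc},
which rests on the matrix ansatz \cite{DEHP,ED,BLD}. Let $\kappa/N$ be the
difference of the chemical potentials of the reservoirs. When $\kappa$ is
an integer, $\mu_N$ is a mixture of product measures with $\kappa$
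microscopic shocks; for descriptions of this type see \cite{JM,Sch,NS}. In
\cite{NS} other values of $\kappa$ are reached by monotone coupling. This
cannot work here, because a change of order $1/N$ in the densities alters
the limit law, see Remark~\ref{r:tilt}. The polynomial weights of
\cite{Bryc} are analyzed in \cite{SY1,SY2} for fixed asymmetry and in
\cite{SY3} for bounded $\kappa$, while our $\kappa$ is of order $N$. The
main new step is an interpolation between integers,
Proposition~\ref{p:int}. The weights are log-convex in $\kappa$, and at
the integers they are almost log-concave by Newton's inequalities. This
determines each of them up to a factor $1+O(1/N)$, for every $\ell$. The
widths of the two halves of the resulting cloud of shocks have Gumbel
fluctuations, and $e^{-\beta c\cosh(\alpha z)}$ arises as the product of
their distribution functions.

\section{The model and the variational problem}

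Throughout, $\alpha\in(0,1)$ is fixed, $N\to\infty$, and $\ell$, $u_\pm$
depend on $N$ in such a way that
\begin{equation}\label{H}
\ell\to\infty,\qquad n:=2N\ell\in\bb N,\qquad u_\pm\to\frac{1\pm\alpha}2 .
\end{equation}
Inequalities are understood for $N$ large. The letter $C$ denotes positive
constants that may depend on $\alpha$ and on parameters held fixed.

Set $q:=e^{-1/N}$. In the exclusion process on $\{0,1\}^n$, particles jump
to an empty neighboring site at rate $1$ to the right and at rate $q$ to
the left. Site $1$ is filled at rate $u_-$ and emptied at rate $q(1-u_-)$.
Site $n$ is filled at rate $qu_+$ and emptied at rate $1-u_+$. These are
the usual reservoirs \cite{BLM,Bryc,SY2}, and $\mu_N$ is the unique
invariant probability.

We identify site $i$ with the cell $(-\ell+\frac{i-1}N,-\ell+\frac iN]$
and set $\bb L_N:=\{-\ell+i/N:0\le i\le n\}$. The empirical density $\pi$
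of a configuration $\eta$ equals $\eta_i$ on cell $i$, $u_-$ on
$(-\infty,-\ell]$, and $u_+$ on $(\ell,\infty)$. It belongs to
$L^\infty(\R;[0,1])$, which we endow with the weak* topology. The
\emph{center} $\hat z=\hat z(\eta)$ is the smallest minimizer of
\begin{equation}\label{center}
x\mapsto\int_{x-1}^{x+1}H(x')\,dx',\qquad
H(x):=\int_0^x\big(\pi-\tfrac12\big).
\end{equation}
This is a smoothed version of the shock location used in \cite{BNW,SY2}.

Let $s(p)=p\log p+(1-p)\log(1-p)$, $\phi_\pm=s'(u_\pm)$ and
$\bar\phi=s'(\bar u)$. For $0\le u\le1$ and $\phi$ absolutely continuous,
with $0\le\phi'\le1$ and $\phi(\pm\ell)=\phi_\pm$, the functional of
\cite{bd,BP} is
\begin{equation}\label{G}
\mc G_\ell(u,\phi)=\int_{-\ell}^\ell
\big[s(u)+s(\phi')+(1-u)\phi-\log(1+e^\phi)\big]\,dx .
\end{equation}
With the convention $\inf\emptyset=+\infty$, we set
\[
\mc V(z):=\inf\{\mc G_\ell(u,\phi):\phi(z)=0\},\qquad
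\nu_N(z):=\frac{e^{-N\mc V(z)}}{\sum_{z'\in\bb L_N}e^{-N\mc V(z')}},
\quad z\in\bb L_N .
\]

The two sides of $z$ will be treated in the same way. The following
objects depend on a sign $\pm$, which we display only when needed. Let
$\lambda(\phi):=2+2\cosh\phi$, $\psi:=|\phi_\pm|$, and
$\alpha_N:=\tanh(\psi/2)$, so that $\alpha_N\to\alpha$. For
$v\in[0,\psi+1/N]$ and $\sigma\ge0$ put
\[
d(v):=1-\frac{\lambda(\psi-v)}{\lambda(\psi)},\qquad
p_\sigma(v):=\frac{\sigma+d(v)}{1+\sigma}.
\]
Then $v/C\le d(v)\le\alpha_N^2$, $d(v)=\alpha_Nv+O(v^2)$, and
$d'(v)=\alpha_N+O(v)$. The function
\begin{equation}\label{I}
I(t):=\sup_{\sigma>0}\Big\{\int_0^\psi\log\Big(1+\frac\sigma{d(v)}\Big)dv
-t\log(1+\sigma)\Big\}
\end{equation}
is convex, nonincreasing, and positive. For $t>\psi$ the supremum is
attained at the unique $\sigma=\sigma(t)$ such that
\begin{equation}\label{sig}
t=\int_0^\psi\frac{dv}{p_\sigma(v)} .
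\end{equation}
We also let $A=A(t)>0$ be the solution of $A\tanh(At)=\alpha_N/2$.

The next proposition is a form, adapted to our purposes, of computations
in \cite[\S4]{BP}.

\begin{proposition}\label{p:var}
Let $h:=\log[\lambda(\phi_+)/\lambda(\phi_-)]$, so that $h\to0$. Up to a
constant independent of $z$,
\begin{equation}\label{V}
\mc V(z)=hz+I_-(\ell+z)+I_+(\ell-z).
\end{equation}
If $\ell\mp z>|\phi_\pm|$ for both signs, the minimizer $(u^z,\phi^z)$ is
unique and $\phi^z=s'(u^z)$. On the side of length $t=\ell\mp z$,
\[
u^z(x)=\tfrac12+A(t)\tanh[A(t)(x-z)],\qquad
(\phi^z)'=p_{\sigma(t)}(\psi-|\phi^z|).
\]
Finally, as $t\to\infty$ and uniformly in $N$,
\begin{equation}\label{asy}
I(t)\sim\frac{\sigma(t)}{\alpha_N}\sim-\frac{I'(t)}{\alpha_N}
\sim\frac{I''(t)}{\alpha_N^2}
\sim\frac{4\alpha_N}{1-\alpha_N^2}\,e^{-\alpha_Nt},
\qquad \sigma'(t)\sim-\alpha_N\sigma(t).
\end{equation}
\end{proposition}

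\begin{proof}
The optimal $u$ in \eqref{G} satisfies $s'(u)=\phi$, and the integrand
then equals $s(\phi')-\log\lambda(\phi)$. The tangent line to $s$ at
$p_\sigma(v)$, with $v=\psi-|\phi|$, gives
\[
s(\phi')-\log\lambda(\phi)\ge\phi'\log\frac{\sigma+d(v)}{1-d(v)}
-\log(1+\sigma)-\log\lambda(\psi),
\]
with equality if and only if $\phi'=p_\sigma(v)$. For $t>\psi$ and
$\sigma=\sigma(t)$, this equation is compatible with the boundary values
by \eqref{sig}. The minimum on a side of length $t$ is therefore
$I(t)-t\log\lambda(\psi)+\int_0^\psi\log\frac d{1-d}\,dv$. The same
formula holds for $t=\psi$, when $\phi'\equiv1$, and for $t<\psi$, when it
gives $+\infty$. This proves \eqref{V}.

In terms of $u$ the optimality condition reads $u'=u(1-u)-J$, with
$J=(1-\alpha_N^2)/[4(1+\sigma)]$. This yields the expression of $u^z$,
with $A^2=\frac14-J$. Hence
\[
\sigma=\frac{A^2-\alpha_N^2/4}J=\frac{A^2}{J\cosh^2(At)} .
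\]
Since $0\le A-\alpha_N/2\le Ce^{-\alpha_Nt}$, we get
$\sigma\sim4\alpha_N^2(1-\alpha_N^2)^{-1}e^{-\alpha_Nt}$. By \eqref{sig},
\[
\frac{dt}{d\sigma}=-\int_0^\psi\frac{1-d}{(\sigma+d)^2}\,dv
\sim-\frac1{\alpha_N\sigma}.
\]
As $I'=-\log(1+\sigma)$ and $I(+\infty)=0$, \eqref{asy} follows.
\end{proof}

We extend $u^z$ and $\phi^z$ by their boundary values. Note that
$u^z-\tau_z\bar u$ and $\phi^z-\tau_z\bar\phi$ tend to zero uniformly on
$\R$ when $N\to\infty$ and $\ell-|z|\to\infty$.

\section{The invariant measure}

In this section we write $\mu_N$ as a marginal of a measure which is
comparable to an explicit mixture of product measures.

Given $\eta,\xi\in\{0,1\}^n$ and $0\le i\le n$, set
$\gamma_i:=\sum_{j\le i}(\eta_j-\xi_j)$ and $y_i:=q^{\gamma_i}$. Let
$r_0:=-\min_i\gamma_i\ge0$, and let $e_j(y)$ be the elementary symmetric
polynomials of $y_0,\dots,y_n$. For $|\zeta|<1$ define
\begin{equation}\label{w}
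w_\gamma(\zeta):=\prod_{j=0}^{n+1}(1-\zeta q^j)
\sum_{r\ge r_0}\zeta^r\prod_{i=0}^n(1-q^ry_i).
\end{equation}
Expanding the last product and summing over $r$, we find
\[
w_\gamma(\zeta)=\sum_{j=0}^{n+1}(-1)^je_j(y)\,(\zeta q^j)^{r_0}
\prod_{j'\ne j}(1-\zeta q^{j'}).
\]
Thus $w_\gamma$ is a polynomial and, for $0\le j\le n+1$,
\begin{equation}\label{wint}
w_\gamma(q^{-j})=b_j\,e_j(y),\qquad
b_j:=\prod_{i=1}^j(q^{-i}-1)\prod_{i=1}^{n+1-j}(1-q^i)>0 .
\end{equation}
The following result is due to Bryc \cite{Bryc}. We include a proof in
our normalization.

\begin{proposition}\label{p:bryc}
The coefficients of $w_\gamma$ are nonnegative, and
\begin{equation}\label{two}
\mu_N(\eta)\propto\sum_\xi e^{\phi_+\gamma_n}\,
w_\gamma(e^{\phi_+-\phi_-}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma_0^*\le\dots\le\gamma_n^*$ be the rearrangement of the numbers
$\gamma_i+r_0$. Then $\gamma_0^*=0$ and
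$\gamma^*_{i+1}\le\gamma_i^*+1$. From \eqref{w},
$w_\gamma=\zeta^{r_0}P_{n+1}$, where $P_0=1$ and
\[
P_{i+1}(\zeta)=(1-\zeta q^{i+1})P_i(\zeta)
-q^{\gamma_i^*}(1-\zeta)P_i(q\zeta).
\]
This recursion maps $\zeta^p$ to
$(1-q^{p+\gamma_i^*})\zeta^p+(q^{p+\gamma_i^*}-q^{i+1})\zeta^{p+1}$.
Hence, if $P_i$ has nonnegative coefficients and degree at most
$i+1-\gamma_i^*$, then so does $P_{i+1}$. Since
$i+1-\gamma_i^*\le i+2-\gamma^*_{i+1}$, the first claim follows by
induction.

Write $[r]=1-q^r$. On sequences $(f_r)_{r\ge1}$, with $f_0:=0$, define
$(Df)_r=[r](f_r+f_{r+1})$ and $(Ef)_r=[r](f_r+f_{r-1})$. Let
$W_r=e^{-r\phi_-}$ and $V_r=[r]e^{r\phi_+}$. The identity
$[r]-q[r-1]=1-q$ gives $DE-qED=(1-q)(D+E)$ and
\[
W\big(u_-E-q(1-u_-)D\big)=(1-q)W,\qquad
\big((1-u_+)D-qu_+E\big)V=(1-q)V .
\]
By the matrix ansatz \cite{DEHP}, these relations imply that the weights
$W\prod_i(\eta_iD+(1-\eta_i)E)\,V$ solve the stationarity equations
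whenever the series converge absolutely. This is the case for $u_->u_+$.
Expanding the product in paths, the weights are then proportional to the
right hand side of \eqref{two}. The latter, like the rates, is rational in
$u_-$. It therefore solves the stationarity equations for all
$u_-\in(0,1)$, and it is positive.
\end{proof}

We now set
\[
\kappa:=N(\phi_+-\phi_-),\quad k:=\lceil\kappa\rceil,\quad
\theta:=k-\kappa\in[0,1),\quad T:=\frac{e_k(y)}{e_{k-1}(y)} .
\]

\begin{proposition}\label{p:int}
Uniformly in $(\eta,\xi)$,
\[
w_\gamma(e^{\phi_+-\phi_-})=\big(1+O(1/N)\big)\,
b_k^{1-\theta}\,b_{k-1}^\theta\,e_k(y)\,T^{-\theta}.
\]
\end{proposition}

\begin{proof}
Since $w_\gamma$ has nonnegative coefficients,
$f(x):=\log w_\gamma(e^{x/N})$ is convex. Therefore
\[
0\le(1-\theta)f(k)+\theta f(k-1)-f(\kappa)
\le\theta\,[f(k+1)-2f(k)+f(k-1)] .
\]
By \eqref{wint} and Newton's inequality $e_{k+1}e_{k-1}\le e_k^2$, the
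last bracket is at most
\[
\log\frac{b_{k+1}b_{k-1}}{b_k^2}
=\log\frac{q^{-k-1}-1}{q^{-k}-1}+\log\frac{1-q^{n+2-k}}{1-q^{n+1-k}} .
\]
This is $O(1/N)$ because $k\ge N/C$ and $n-k\ge N$. We conclude by
\eqref{wint}.
\end{proof}

Let $X=\{x_1<\dots<x_k\}$ range over the subsets of $\{0,\dots,n\}$ with
$k$ elements, and let $m:=\lceil N|\phi_-|\rceil$. We define two
probabilities on triples $(\eta,\xi,X)$ by
\[
\bb P\propto e^{\phi_+\gamma_n}\,w_\gamma(e^{\phi_+-\phi_-})\,
\frac{y_{x_1}\cdots y_{x_k}}{e_k(y)},\qquad
\bb Q\propto e^{\phi_+\gamma_n}\,y_{x_m}^{-\theta}\,y_{x_1}\cdots y_{x_k},
\]
and we set $Z:=-\ell+x_m/N\in\bb L_N$. Under $\bb P$ the law of $\eta$ is
exactly $\mu_N$. By Proposition~\ref{p:int},
\begin{equation}\label{RN}
\frac{d\bb P}{d\bb Q}\propto\big(1+O(1/N)\big)\,\Theta^{-\theta},\qquad
\Theta:=T/y_{x_m}.
\end{equation}

The weight defining $\bb Q$ equals $\prod_ie^{\Phi_i(\eta_i-\xi_i)}$, where
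\[
\Phi_i:=\begin{cases}
\phi_-+N^{-1}\#\{j:x_j<i\}&\text{if }i\le x_m,\\
\phi_+-N^{-1}\#\{j:x_j\ge i\}&\text{if }i>x_m.
\end{cases}
\]
Given $X$, the variables $\eta_i,\xi_i$ are thus independent, with means
$(1+e^{-\Phi_i})^{-1}$ and $(1+e^{\Phi_i})^{-1}$ respectively. Moreover
$\bb Q(X)\propto\prod_i\lambda(\Phi_i)$. We regard $\Phi$ as a function on
$\R$, constant on the cells and equal to $\phi_\pm$ outside the interval.

On the side $\pm$ of $Z$, the quantity $\pm\Phi_i$ takes the values
$\psi-j/N$, $0\le j\le M$. Here $M_-=m-1$ and $M_+=k-m$, so that
$|M-N\psi|\le1$ on both sides. Let $g_j$ be the number of sites on that
side with value $\psi-j/N$. The set $X$ is determined by $Z$ and by these
numbers. The only constraints are $g_0\ge0$, $g_1,\dots,g_M\ge1$, and
$\sum_jg_j=Nt$, where $t=\ell\mp Z$. The weight of the side is
$\lambda(\psi)^{Nt}\prod_{j\ge1}(1-d(j/N))^{g_j}$.

Under $\mathrm P_\sigma$, let $G_1,\dots,G_M$ be independent geometric
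variables on $\{1,2,\dots\}$ with success probabilities $p_\sigma(j/N)$.
Set $L:=\sum_{j\ge1}G_j$ and $F(t):=\mathrm P_0(L\le Nt)$. We have shown
that
\begin{equation}\label{QZ}
\bb Q(Z=z)\propto e^{-Nhz}\,F_-(\ell+z)\,F_+(\ell-z).
\end{equation}
Moreover, under $\bb Q_z:=\bb Q(\,\cdot\,|Z=z)$ the two sides are
independent, and on each of them $(g_j)_{j\ge1}$ has law
$\mathrm P_0(\,\cdot\,|L\le Nt)$.

\section{Sharp asymptotics}

In this section we prove \eqref{boltz}. Let $K_N\le\ell$ be an arbitrary
diverging sequence, and call $z\in\bb L_N$ a \emph{bulk point} if
$|z|\le\ell-K_N$.

\begin{theorem}\label{t:main}
Assume \eqref{H}. Under $\bb P$ the configuration $\eta$ has law $\mu_N$,
and the following statements hold.
\begin{itemize}
\item[(i)] Uniformly over the bulk points,
$\bb P(Z=z)=(1+o(1))\,\nu_N(z)$. For each fixed $K$ we have
$\bb P(|Z|>\ell-K)\le e^{-N/C}$. The total variation distance between the
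law of $Z$ and $\nu_N$ tends to zero, and so does the one between $\bb P$
and $\bb Q$.
\item[(ii)] For each $R>0$ there is $C$ such that, for all bulk points $z$
and all $\delta\in(0,1]$,
\begin{equation}\label{loc}
\bb P\Big(\sup_{|x-z|\le R}\Big|\int_z^x(\pi-u^z)\Big|>\delta\;\Big|\;Z=z\Big)
\le Ce^{-N\delta^2/C}.
\end{equation}
For each $\delta>0$ there is $C$ such that, for all bulk points $z$,
\begin{equation}\label{glob}
\bb P\Big(\sup_{x\in\R}\frac{|\int_z^x(\pi-\tau_z\bar u)|}{1+|x-z|}>\delta
\;\Big|\;Z=z\Big)\le Ce^{-N/C}.
\end{equation}
\item[(iii)] In probability, $\hat z(\eta)-Z\to0$ and
$\tau_{-\hat z}\pi\to\bar u$.
\end{itemize}
\end{theorem}

Since $K_N$ is arbitrary, the first statement in (i) is equivalent to
\begin{equation}\label{unif}
\lim_{K\to\infty}\limsup_{N\to\infty}\max_{|z|\le\ell-K}
\Big|\frac{\bb P(Z=z)}{\nu_N(z)}-1\Big|=0 .
\end{equation}
The proof of the theorem rests on three lemmata. The first two concern
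$\bb Q$, and the third controls the density \eqref{RN}.

\begin{lemma}\label{l:F}
If $t=t_N\to\infty$ and $Nt\in\bb N$, then $F(t)\,e^{NI(t)}\to1$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(t)\to0$ and $a:=N\sigma/\alpha_N$. By \eqref{asy},
\begin{equation}\label{a}
a\sim NI(t)\sim\tfrac\beta2Ne^{-\alpha_Nt}.
\end{equation}
Passing to subsequences, we may assume that $a\to a_\infty\in[0,\infty]$.

\smallskip\noindent\emph{Step 1.} Let
\[
\Lambda(\sigma):=-\log\mathrm E_0(1+\sigma)^{-L}
=\sum_{j=1}^M\log\Big(1+\frac\sigma{d(j/N)}\Big).
\]
We claim that, whenever $\sigma\to0$ and $t$ is given by \eqref{sig},
\begin{equation}\label{EM}
(1+\sigma)^{Nt}e^{-\Lambda(\sigma)}
=(1+o(1))\,e^{-NI(t)}\,\frac{\Gamma(1+a)\,e^a}{a^a}.
\end{equation}
The function
$\Delta(v):=\log(1+\sigma/d(v))-\log(1+\sigma/(\alpha_Nv))$ satisfies
\[
|\Delta'(v)|=\Big|\frac\sigma{v(\sigma+\alpha_Nv)}
-\frac{\sigma d'(v)}{d(v)(\sigma+d(v))}\Big|\le\frac{C\sigma}{\sigma+v}.
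\]
Its total variation vanishes, and so
$\sum_{j=1}^M\Delta(j/N)-N\int_0^{M/N}\Delta\,dv\to0$. As $a/M\to0$,
Stirling's formula gives
\[
\sum_{j=1}^M\log\Big(1+\frac aj\Big)-\int_0^M\log\Big(1+\frac ax\Big)dx
=a\log a-a-\log\Gamma(1+a)+o(1).
\]
Finally, $N\int_\psi^{M/N}\log(1+\sigma/d)\,dv=O(\sigma)$. Adding these
three relations and recalling \eqref{I}, we obtain \eqref{EM}.

\smallskip\noindent\emph{Step 2: $a_\infty<\infty$.} Set
$\mc E:=\frac\beta2Ne^{-\alpha_NL/N}$. Given an integer $r\ge1$, let
$\sigma_r:=e^{r\alpha_N/N}-1$, and let $t_r$ correspond to $\sigma_r$
through \eqref{sig}. The three quantities in \eqref{a}, computed at $t_r$,
tend to $r$. By \eqref{EM},
\[
\mathrm E_0\,\mc E^r=\big(\tfrac\beta2Ne^{-\alpha_Nt_r}\big)^r
(1+\sigma_r)^{Nt_r}e^{-\Lambda(\sigma_r)}\longrightarrow r!\,.
\]
Thus $\mc E$ converges in law to an exponential variable of mean one, and
\[
F(t)=\mathrm P_0\big(\mc E\ge\tfrac\beta2Ne^{-\alpha_Nt}\big)
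\to e^{-a_\infty}.
\]
By \eqref{a}, this is also the limit of $e^{-NI(t)}$.

\smallskip\noindent\emph{Step 3: $a_\infty=\infty$.} Add an independent
variable $G_0$ with $\mathrm P_\sigma(G_0=g)=\sigma(1+\sigma)^{-g-1}$,
$g\ge0$, and set $S:=G_0+L$. A change of measure gives
\begin{equation}\label{tilt}
F(t)=\frac{1+\sigma}\sigma\,(1+\sigma)^{Nt}e^{-\Lambda(\sigma)}\,
\mathrm P_\sigma(S=Nt).
\end{equation}
Comparing sums with integrals and using \eqref{sig}, we get
\[
\mathrm E_\sigma S=Nt+O(\sigma^{-1}),\qquad
\mathrm{Var}_\sigma S=N\int_0^\psi\frac{1-p_\sigma}{p_\sigma^2}\,dv
+O(\sigma^{-2})\sim\frac a{\sigma^2}.
\]
The sum of the third absolute central moments of the $G_j$ is at most
$C\sum_{j\ge0}(\sigma+j/N)^{-3}\le Ca\sigma^{-3}$. By Lyapunov's theorem,
$S$ is asymptotically normal. Its mass function is log-concave, being a
convolution of geometric ones. For log-concave mass functions with
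diverging variance, the central limit theorem implies the uniform local
one \cite{Bender}. Since
$|\mathrm E_\sigma S-Nt|=o(\sqrt a/\sigma)$, we deduce
\begin{equation}\label{llt}
\mathrm P_\sigma(S=Nt)\sim\frac\sigma{\sqrt{2\pi a}} .
\end{equation}
The lemma follows from \eqref{EM}, \eqref{tilt}, \eqref{llt}, and
$\Gamma(1+a)e^aa^{-a}\sim\sqrt{2\pi a}$.
\end{proof}

\begin{lemma}\label{l:conc}
For each $R>0$ there is $C$ such that, for all bulk points $z$ and all
$\delta\in(0,1]$,
\begin{equation}\label{Phi}
\bb Q_z\Big(\sup_{|x-z|\le R}|\Phi(x)-\phi^z(x)|>\delta\Big)
\le Ce^{-N\delta^2/C}.
\end{equation}
Moreover, \eqref{loc} and \eqref{glob} hold with $\bb Q$ in place of
$\bb P$.
\end{lemma}

\begin{proof}
We consider the right side; the left one is analogous. Let $t=\ell-z$, and
let $\sigma$ and $a$ be as in the previous proof. Since $\sigma\to0$ and
$1/d$ is not integrable at the origin, we can fix $v_0>0$ such that
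$\int_{v_0}^\psi dv/p_\sigma\ge R+3$ for $N$ large. Let
$B:=\{j:Nv_0<j\le M\}$.

We claim that the law of $(g_j)_{j\in B}$ under $\bb Q_z$ has density at
most $C$ with respect to $\mathrm P_{\sigma'}$, for some
$\sigma'\in\{0,\sigma\}$ with $|\sigma'-\sigma|\le C/N$. Indeed,
$(g_j)_{j\ge0}$ has law $\mathrm P_\sigma(\,\cdot\,|S=Nt)$. The density
with respect to $\mathrm P_\sigma$ is thus at most
\[
\frac{\max_i\mathrm P_\sigma(S'=i)}{\mathrm P_\sigma(S=Nt)},\qquad
S':=S-\sum_{j\in B}G_j .
\]
The variance of $S-S'$ is $O(N)=o(a/\sigma^2)$. Hence, along any sequence
with $a\to\infty$, Step 3 applies also to $S'$ and the above ratio tends
to one. There is therefore $a_0$ such that the ratio is at most $2$ when
$a\ge a_0$ and $N$ is large. When $a<a_0$ we take $\sigma'=0$. The density
is then at most $1/F(t)$, which is bounded by Lemma~\ref{l:F} and
\eqref{a}.

Under $\mathrm P_{\sigma'}$ the variables $G_j$, $j\in B$, are independent
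and have uniformly bounded exponential moments. By the claim and the
maximal form of Bernstein's inequality, outside an event of
$\bb Q_z$-probability at most $Ce^{-N\delta^2/C}$,
\[
\Big|\frac1N\sum_{j>Nv}g_j-\int_v^\psi\frac{dv'}{p_\sigma(v')}\Big|
\le\epsilon:=\delta+\frac CN\qquad\text{for all }v\in[v_0,\psi].
\]
The two terms are the distances from $z$ at which $\Phi$ and $\phi^z$,
respectively, reach the level $\psi-v$. Both functions are nondecreasing
on this side, $\Phi\ge-1/N$ there, and $\phi^z$ is $1$-Lipschitz. It
follows that $|\Phi-\phi^z|\le3\epsilon$ on $(z,z+R]$. This gives
\eqref{Phi} after adjusting $C$, since the bound is trivial for
$\delta\le N^{-1/2}$.

Given $X$, the $\eta_i$ are independent and the mean of $\pi$ is
$(1+e^{-\Phi})^{-1}$. Thus \eqref{loc} follows from \eqref{Phi} and
Hoeffding's maximal inequality. To prove \eqref{glob}, take $R$ large in
\eqref{Phi}. By monotonicity of $\Phi$ on each side,
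$\sup_\R|\Phi-\tau_z\bar\phi|\le\delta$ outside an event of probability at
most $Ce^{-N/C}$. The conditional mean of $\pi$ is then within $\delta/4$
of $\tau_z\bar u$. Given $X$, the sum of the first $p$ centered variables
on one side exceeds $\delta(N+p)/2$ in absolute value with probability at
most $2e^{-\delta^2(N+p)/2}$. Summing over $p$ concludes the proof.
\end{proof}

\begin{lemma}\label{l:Theta}
For every $(\eta,\xi,X)$ we have $\Theta\ge1/C$. There is
$\vartheta_*\in(0,\infty)$ such that $\Theta\to\vartheta_*$ in
$\bb Q_z$-probability, uniformly over the bulk points.
\end{lemma}

\begin{proof}
Set $Y_i:=y_i/y_{x_m}$ and
\[
\Psi_N(\vartheta):=\frac1N\sum_{i=0}^n\frac{Y_i}{\vartheta+Y_i},
\qquad\vartheta>0 .
\]
A sum of independent Bernoulli variables with means $Y_i/(\Theta+Y_i)$ has
mass function proportional to $e_j(y)T^{-j}$. This is log-concave in $j$
and takes the same value at $k-1$ and $k$, so $k$ is a mode. By Darroch's
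theorem \cite{Dar}, every mode of such a sum is within distance one of its
mean. Hence
\begin{equation}\label{dar}
|N\Psi_N(\Theta)-k|\le1 .
\end{equation}
At least $2k+2$ indices satisfy $|i-x_m|\le2k+2$, and for them
$Y_i\ge q^{2k+2}$. By \eqref{dar}, $\Theta\ge q^{2k+2}\ge1/C$.

Given $X$, the increments $\eta_i-\xi_i$ are independent with means
$\tanh(\Phi_i/2)$. Recall that
$\tanh(\bar\phi(x)/2)=\alpha\tanh(\alpha x/2)$. By \eqref{Phi} and
Hoeffding's maximal inequality,
\[
Y_{x_m+\lfloor Nx\rfloor}\longrightarrow\cosh^{-2}(\alpha x/2)
\]
in $\bb Q_z$-probability, locally uniformly in $x$.

To control the tails, use \eqref{Phi} to fix $R_0$ with the following
property. With probability tending to one, $\pm\Phi\ge\bar\phi(\infty)/2$
at all points on the side $\pm$ at distance at least $R_0$ from $z$. This
event depends only on $X$. On it, for $i$ on the side $\pm$,
\[
\bb E_{\bb Q}[Y_i\,|\,X]
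=\prod_j\frac{\lambda(\pm\Phi_j-1/N)}{\lambda(\pm\Phi_j)}
\le C\exp\Big\{-\frac{|i-x_m|}{CN}\Big\},
\]
where $j$ runs over the $|i-x_m|$ sites of that side closest to $z$. We
used $(\log\lambda)'(\phi)=\tanh(\phi/2)$. Consequently, for each
$\vartheta>0$,
\[
\Psi_N(\vartheta)\longrightarrow\Psi(\vartheta):=
\int_\R\frac{dx}{1+\vartheta\cosh^2(\alpha x/2)}
\]
in $\bb Q_z$-probability, uniformly in $z$. The functions $\Psi_N$ are
decreasing, and $\Psi$ is a decreasing bijection of $(0,\infty)$. By
\eqref{dar}, the statement holds with
$\vartheta_*=\Psi^{-1}(\lim k/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Proof of \emph{(i)}.} By Lemma~\ref{l:F} there is $K_1$ such that
$\frac12\le F(t)e^{NI(t)}\le2$ for all $t\ge K_1$ with $Nt\in\bb N$. Fix an
integer $K\ge K_1$. By \eqref{asy} we can choose an integer $K'>K$ with
$I_-(K')\le I_-(K)/2$. If $z\le-\ell+K$, then \eqref{QZ} and the
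monotonicity of $F_\pm$ give
\[
\bb Q(Z=z)\le\frac{e^{N|h|K'}F_-(K)}{F_-(K')\,F_+(\lfloor\ell\rfloor)}\,
\bb Q(Z=z+K')\le e^{-N/C}\,\bb Q(Z=z+K'),
\]
because $h\to0$ and $I_+(\lfloor\ell\rfloor)\to0$. Summing over $z$, and
arguing likewise at the right endpoint, we get
\begin{equation}\label{edge}
\bb Q(|Z|>\ell-K)\le e^{-N/C}.
\end{equation}
The same argument applies to $\nu_N$, with $e^{-NI}$ in place of $F$.

If $K_N$ diverges slowly enough, the bulk points therefore carry mass
$1-o(1)$ under both laws. By Lemma~\ref{l:F}, the normalizations of
$e^{-Nhz}F_-F_+$ and $e^{-N(hz+I_-+I_+)}$ are then asymptotically
equivalent. These normalizations do not depend on $K_N$. Hence, for any
$K_N\to\infty$, $\bb Q(Z=z)=(1+o(1))\nu_N(z)$ uniformly over the bulk
points.

By \eqref{RN}, $d\bb P/d\bb Q=\rho/\bb E_{\bb Q}\rho$, with
$\rho=(1+O(1/N))(\vartheta_*/\Theta)^\theta$. By Lemma~\ref{l:Theta},
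$\rho\le C$ and $\bb E_{\bb Q_z}|\rho-1|\to0$ uniformly over the bulk
points. Together with \eqref{edge} this gives $\bb E_{\bb Q}|\rho-1|\to0$.
All the statements in (i) follow.

\smallskip\noindent\emph{Proof of \emph{(ii)}.} At a bulk point
$\bb P(\,\cdot\,|Z=z)$ has density $\rho/\bb E_{\bb Q_z}\rho\le C$ with
respect to $\bb Q_z$. We conclude by Lemma~\ref{l:conc}.

\smallskip\noindent\emph{Proof of \emph{(iii)}.} Fix $\delta>0$. By (i)
and \eqref{glob}, with probability tending to one,
\[
\big|H(Z+x)-H(Z)-\log\cosh(\alpha x/2)\big|\le\delta(1+|x|)
\qquad\text{for all }x\in\R .
\]
The function $x\mapsto\int_{x-1}^{x+1}\log\cosh(\alpha x'/2)\,dx'$ is even,
strictly convex, and grows linearly. On the above event, the distance from
$Z$ of any minimizer of \eqref{center} is thus bounded by a quantity that
vanishes with $\delta$. This proves the first claim, and the second one
follows from \eqref{glob}.
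\end{proof}

\section{Fluctuations of the standing wave}

We now specialize to the boundary data in the main theorem of \cite{BP}.
Recall from \eqref{hatF} the definitions of $\widehat{\mc F}$ and $\beta$.

\begin{theorem}\label{t:wave}
Let $u_\pm=(1\pm\alpha)/2$, $\ell\to\infty$, and
$c_N:=Ne^{-\alpha\ell}$. The following statements hold under $\mu_N$.
\begin{itemize}
\item[(i)] If $c_N\to\infty$, then $\sqrt{c_N}\,\hat z$ converges in law to
a centered Gaussian variable with variance $(\alpha^2\beta)^{-1}$.
Moreover, $\pi$ satisfies a large deviations principle with speed $c_N$
and good rate function $\widehat{\mc F}-\beta$.
\item[(ii)] If $c_N\to c\in(0,\infty)$, then $(\hat z,\pi)$ converges in
law to $(Z_c,\tau_{Z_c}\bar u)$, where $Z_c$ has density
\[
\frac\alpha{2\,\mathrm K_0(\beta c)}\,e^{-\beta c\cosh(\alpha z)}
\]
and $\mathrm K_0$ is the modified Bessel function of the second kind.
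\item[(iii)] If $c_N\to0$, then $\hat z/(\ell-\alpha^{-1}\log N)$ converges
in law to a uniform variable on $[-1,1]$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:tilt}
{\rm Suppose instead that $u_\pm=(1\pm\alpha)/2+\omega/N$ with
$\omega\in\R$, and that $c_N\to c\in(0,\infty)$. Then $Nh\to\beta\omega$
and $(\alpha_N-\alpha)\ell\to0$. The proof of (ii) below gives a limiting
density proportional to $\exp\{-\beta[c\cosh(\alpha z)+\omega z]\}$. The
critical law thus detects changes of order $1/N$ in the reservoirs.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:wave}]
Here $h=0$, and $I_\pm=I$ does not depend on $N$. Thus
$\nu_N\propto e^{-U_N}$, where $U_N(z):=N[I(\ell+z)+I(\ell-z)]$ is even
and convex. By \eqref{asy}, uniformly for $z$ in compact sets,
\begin{equation}\label{U}
U_N(z)\sim\beta c_N\cosh(\alpha z),\qquad
U_N''(z)\sim\alpha^2\beta c_N\cosh(\alpha z).
\end{equation}

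\smallskip\noindent\emph{Proof of \emph{(ii)}.} By \eqref{U},
$U_N\to\beta c\cosh(\alpha\,\cdot)$ locally uniformly. By convexity,
$U_N(z)-U_N(0)\ge|z|/C$ for $|z|\ge1$. Dominated convergence shows that
$\nu_N$ converges weakly to the law of $Z_c$. We conclude by
Theorem~\ref{t:main}.

\smallskip\noindent\emph{Proof of \emph{(iii)}.} Let
$\ell_*:=\ell-\alpha^{-1}\log N$, which diverges. By \eqref{asy}, for each
$\epsilon>0$ we have $U_N\to0$ uniformly on $|z|\le(1-\epsilon)\ell_*$.
The convex function $z\mapsto NI(\ell-z)$ has slope
$\alpha\beta/2+o(1)$ at $z=\ell_*$. Hence
$N^{-1}\sum_{|z|\ge\ell_*}e^{-U_N(z)}\le C$. Since $U_N\ge0$, the law of
$z/\ell_*$ under $\nu_N$ converges to the uniform one. We conclude again
by Theorem~\ref{t:main}.

\smallskip\noindent\emph{Proof of \emph{(i)}.} By \eqref{U} and
$U_N'(0)=0$, we have $U_N(x/\sqrt{c_N})-U_N(0)\to\alpha^2\beta x^2/2$
locally uniformly. The mesh of $\sqrt{c_N}\,\bb L_N$ vanishes. Arguing as
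for (ii), $\sqrt{c_N}\,Z$ has the stated Gaussian limit and
\begin{equation}\label{norm}
\sum_{z\in\bb L_N}e^{-[U_N(z)-U_N(0)]}\sim
N\sqrt{\frac{2\pi}{\alpha^2\beta c_N}} .
\end{equation}

We next replace $Z$ by $\hat z$. Set
$\chi(x):=\int_{x-1}^{x+1}(u^Z-\frac12)$. With probability tending to one,
$|Z|\le1$ and $|\hat z-Z|\le1$. On this event $\chi'\ge1/C$ between $Z$ and
$\hat z$. The minimality of $\hat z$ gives
$\int_{\hat z-1}^{\hat z+1}(\pi-\frac12)=0$, so by \eqref{loc} the sequence
$\sqrt N\chi(\hat z)$ is tight. By Proposition~\ref{p:var} and its proof,
$|A'(t)|\le C|\sigma'(t)|\le Ce^{-\alpha t}$ for $t$ large. Therefore
\[
|\chi(Z)|=\big|\log\cosh A(\ell-Z)-\log\cosh A(\ell+Z)\big|
\le Ce^{-\alpha\ell}|Z| .
\]
It follows that
\[
\sqrt{c_N}\,|\hat z-Z|\le Ce^{-\alpha\ell/2}\sqrt N\,|\chi(\hat z)|
+Ce^{-\alpha\ell}\sqrt{c_N}\,|Z|,
\]
and the right hand side tends to zero in probability.

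It remains to prove the large deviations principle. Set
$\mc I(z):=\beta[\cosh(\alpha z)-1]$. By Theorem~\ref{t:main}, \eqref{U},
and \eqref{norm}, uniformly for $z\in\bb L_N$ in compact sets,
\[
\bb P(Z=z)=N^{-1}\exp\{-c_N[\mc I(z)+o(1)]\}.
\]
By \eqref{unif} there is $K$ such that $\bb P(Z=z)\le2\nu_N(z)$ for
$|z|\le\ell-K$. The remaining points have probability at most $e^{-N/C}$,
and $N/c_N\to\infty$. By the convexity of $U_N$ and \eqref{norm}, for each
$R>0$,
\begin{equation}\label{tight}
\limsup_{N\to\infty}c_N^{-1}\log\bb P(|Z|>R)\le-\mc I(R).
\end{equation}
Hence $Z$ satisfies a large deviations principle with speed $c_N$ and good
rate function $\mc I$. By the contraction principle, $\tau_Z\bar u$
satisfies one with rate function $\widehat{\mc F}-\beta$.

Finally, the weak* topology on $L^\infty(\R;[0,1])$ is that of locally
uniform convergence of the primitives vanishing at the origin. Fix a
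metric for it. By \eqref{glob}, for all $R,\delta>0$,
\[
\bb P\big(\mathrm{dist}(\pi,\tau_Z\bar u)>\delta\big)
\le\bb P(|Z|>R)+Ce^{-N/C}.
\]
Letting $N\to\infty$ and then $R\to\infty$, \eqref{tight} shows that $\pi$
and $\tau_Z\bar u$ are exponentially equivalent at speed $c_N$. They
therefore satisfy the same large deviations principle
\cite[Theorem 4.2.13]{DZ}.
\end{proof}

\end{document}
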